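# Implied integrality by rounding: a short, self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hulst and Walter characterized implied integrality in a rational polyhedron by six equivalent conditions. Their proof rests on Meyer's theorem on mixed-integer hulls and on the face theory of polyhedra. We give a proof of about one page that assumes neither and does not use the Minkowski–Weyl theorem. If implied integrality fails, a rounding lemma leads to a single affine space that refutes all five other conditions. The same lemma proves their total unimodularity theorem in a few lines.

## 1. The theorem

Let $N=\{1,\dots,n\}$ and let $P\subseteq\mathbb R^n$ be a rational polyhedron. For $I\subseteq N$ put
$$
M^I=\{x\in\mathbb R^n: x_i\in\mathbb Z\text{ for all }i\in I\},\qquad P_I=\operatorname{conv}(P\cap M^I).
$$
For $S\subseteq N$, the *$S$-fibers* of $P$ are the sets $\{x\in P:x_S=\bar x\}$ with $\bar x\in\mathbb Z^S$. If $S=\emptyset$, the only fiber is $P$.

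A *face* of a convex set is the set of maximizers of a linear function over it. A *minimal face* is an inclusion-minimal nonempty face.

**Theorem 1** (van der Hulst and Walter [12, Theorem 2.2]). *Let $P\subseteq\mathbb R^n$ be a rational polyhedron and let $S,T\subseteq N$. The following are equivalent.*

- (i) *$x_T$ is implied integer by $x_S$, that is, $P_S=P_{S\cup T}$.*
- (ii) *Every minimal face of $P_S$ contains a point of $M^{S\cup T}$.*
- (iii) *Every nonempty face of $P_S$ contains a point of $M^{S\cup T}$.*
- (iv) *For every $c\in\mathbb R^n$, if $\sup\{c^\top x:x\in P_S\}$ is finite, then it is attained at a point of $M^{S\cup T}$.*
- (v) *Every minimal face of every $S$-fiber is contained in $P_{S\cup T}$.*
- (vi) *Every $S$-fiber is contained in $P_{S\cup T}$.*

The polyhedron may be empty or unbounded and may contain lines. The sets $S$ and $T$ are arbitrary.

### Previous work

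For $S=\emptyset$ and $T=N$, the equivalence of (i)–(iv) is the classical characterization of integral polyhedra [10, §16.3], [4, Theorem 4.1]. Integrality of fibers also appears as a sufficient condition in work on affine TU decompositions [2], [11, Lemma 31].

The only proof of the full theorem that I know is the one in [12]. It consists of two cycles with seven implications in all. It imports Meyer's theorem [9]: each $P_I$ is a rational polyhedron and, if nonempty, has the same recession cone as $P$. The textbook proof of Meyer's theorem in turn uses both directions of the Minkowski–Weyl theorem [4, §4.8].

This import carries much of the difficulty. Already for $T=\emptyset$, Theorem 1 says that a feasible mixed-integer program with rational constraints and bounded objective has an optimal solution.

One step of [12] also needs a repair. The implication (v)⇒(vi) is justified there by saying that a fiber is the convex hull of its minimal faces. This fails for $P=[0,\infty)$ and $S=\emptyset$. The step can be repaired with the decomposition theorem for polyhedra and a further use of Meyer's theorem.

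### What is new

The statements in this note are due to [12]. The contribution is their proof, which is simpler in three ways.

1. **It needs less theory.** We never need to know that $P_S$ or $P_{S\cup T}$ is a polyhedron. We do not invoke Meyer's theorem, the Minkowski–Weyl theorem, attainment in linear programming, or the structure theorem for minimal faces.
2. **One witness replaces the two cycles.** If (i) fails, one translate of the kernel of the constraint matrix refutes (ii)–(vi). Unbounded fibers and lineality need no separate treatment.
3. **One lemma serves both main results.** The total unimodularity theorem [12, Theorem 3.2] is obtained there from Theorem 1 through four intermediate results (2.3, 2.5, 2.7 and 2.8 in [12]). Here it follows directly from the rounding lemma.

The individual tools are classical. For totally unimodular matrices, the rounding lemma is the argument of Hoffman and Kruskal [8], in a form used in discrepancy theory [6]. Clearing the denominators of continuous variables by Cramer's rule is a known device; see [7] and its references. Dickson's lemma [5] is a familiar route to finiteness in integer programming; see [1] and the related argument for corner polyhedra in [3].

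### Prerequisites

Besides Cramer's rule, we use three elementary facts. The appendix proves each in a few lines.

- **Vertices.** A bounded polyhedron in $\mathbb R^n$ is the convex hull of its vertices, that is, of its points at which $n$ linearly independent defining inequalities are tight.
- **Dickson's lemma.** Every $Z\subseteq\mathbb Z_{\ge0}^m$ has a finite subset $Z_0$ such that each element of $Z$ is coordinatewise at least some element of $Z_0$.
- **Separation.** If the convex hull of a finite set $U\subseteq\mathbb R^m$ misses $\mathbb R^m_{\ge0}$, then some vector $y$ with all entries positive satisfies $y^\top u<0$ for all $u\in U$.

## 2. The proof

Floors and ceilings are taken coordinatewise.

**Lemma 2 (rounding).** *Let $A\in\mathbb Z^{m\times n}$, and let $q$ be a positive integer divisible by every nonzero minor of $A$. Every $x\in\mathbb R^n$ is a convex combination of points $z\in\frac1q\mathbb Z^n$ satisfying*
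$$
Az\le\lceil Ax\rceil,\qquad \lfloor x\rfloor\le z\le\lceil x\rceil .
$$

*Proof.* These inequalities define a bounded polyhedron containing $x$. Each vertex solves a nonsingular system with integral right-hand side, whose rows are rows of $A$ or signed unit vectors. Its determinant is, up to sign, $1$ or a minor of $A$. By Cramer's rule the vertex lies in $\frac1q\mathbb Z^n$. ∎

We call such points $z$ *roundings* of $x$. A rounding keeps every integral coordinate of $x$.

**Proof of Theorem 1.** Write $P=\{x:Ax\le b\}$ with $A$ and $b$ integral, and take $q$ as in Lemma 2. Put
$$
C=\{r:Ar\le0\},\qquad L=\{r:Ar=0\}.
$$

**Step 1. For every $I\subseteq N$,**
$$
P_I+C=P_I. \tag{1}
$$

Let $p\in P_I$ and $r\in C$. If $z$ is a rounding of $r$, then $qz$ is an integer vector in $C$. Translation by $qz$ therefore maps $P\cap M^I$ into itself, and hence $P_I$ into itself. So $P_I$ contains the segment from $p$ to $p+qz$, and in particular $p+z$. The point $p+r$ is a convex combination of such points $p+z$, so it lies in $P_I$.

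**Step 2. There is a finite set $V\subseteq P\cap M^S$ with**
$$
P_S=\operatorname{conv}V+C. \tag{2}
$$

Let $G=P\cap M^S\cap\frac1q\mathbb Z^n$. Roundings of points of $P\cap M^S$ lie in $G$, so $P_S=\operatorname{conv}G$. Apply Dickson's lemma to the nonnegative integer vectors $q(b-Az)$, $z\in G$. It gives a finite $V\subseteq G$ such that each $z\in G$ satisfies $Az\le Av$ for some $v\in V$. Thus $G\subseteq V+C$, which gives "$\subseteq$" in (2). The reverse inclusion follows from (1).

**Step 3. Choose $V$ inclusion-minimal in (2). Then $v+L$ is a face of $P_S$ for each $v\in V$.**

Let $W=V\setminus\{v\}$. By minimality, $v\notin\operatorname{conv}W+C$. Equivalently, $\operatorname{conv}\{A(w-v):w\in W\}$ misses $\mathbb R^m_{\ge0}$. Separation gives a positive vector $y$ such that $c=A^\top y$ satisfies $c^\top w<c^\top v$ for all $w\in W$. For $r\in C$ we have $c^\top r=y^\top Ar\le0$, with equality exactly when $r\in L$. By (2), the set of maximizers of $c$ over $P_S$ is $v+L$.

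**Step 4. The equivalence.**

*Suppose (i) holds.* Every fiber lies in $P_S=P_{S\cup T}$, which gives (v) and (vi). A maximizer of a linear function over $P_S$ is a convex combination, with positive weights, of points of $P\cap M^{S\cup T}$. These points are maximizers too, which gives (ii) and (iii). A linear function with finite supremum over $P_S$ is nonpositive on $C$ by (2), so it attains that supremum on $V$. Hence (iii) gives (iv).

*Suppose (i) fails.* By (1) and (2), some $v\in V$ lies outside $P_{S\cup T}$. The whole face $F=v+L$ then misses $P_{S\cup T}$, because a common point $p$ would give $v\in p+C\subseteq P_{S\cup T}$. Since $F\subseteq P$, it contains no point of $M^{S\cup T}$.

A nonempty face that is an affine space is minimal, because a linear function bounded above on an affine space is constant on it. So $F$ refutes (ii), (iii) and (iv).

Finally, the $S$-fiber $Q$ through $v$ lies in $P_S$. Hence the linear function that defines $F$ also defines the face $Q\cap F=\{x\in F:x_S=v_S\}$ of $Q$. This face is an affine space, so it is minimal, and it contains $v\notin P_{S\cup T}$. This refutes (v) and (vi). ∎

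**Remark.** Steps 1–3 replace the theory assumed in [12]. Given Meyer's theorem and the decomposition theorem for polyhedra, (1) is immediate, and one obtains $V$ by choosing a point of $P\cap M^S$ in each minimal face of $P_S$. With the prerequisites of the original proof, only Step 4 remains.

## 3. Integral fibers and total unimodularity

A polyhedron $Q$ is *$T$-integral* if $Q=\operatorname{conv}(Q\cap M^T)$. The following is the form of the characterization announced in the abstract of [12].

**Corollary 3** ([12, Corollaries 2.3 and 2.4]). *If every $S$-fiber of a rational polyhedron $P$ is $T$-integral, then $P_S=P_{S\cup T}$. If $P\subseteq[0,1]^S\times\mathbb R^{N\setminus S}$, the following are equivalent.*

- (a) *$P_S=P_{S\cup T}$.*
- (b) *Every minimal face of every $S$-fiber meets $M^T$.*
- (c) *Every $S$-fiber is $T$-integral.*

*Proof.* A $T$-integral fiber lies in $P_{S\cup T}$. So (vi)⇒(i) gives the first assertion, and with it (c)⇒(a). The equivalence (b)⇔(c) is (ii)⇔(i), applied to each fiber with $\emptyset$ in place of $S$.

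Assume (a), and let $x$ lie in a fiber $Q$. Write $x$ as a convex combination, with positive weights, of points of $P\cap M^{S\cup T}$. Since $x_S$ is a vertex of $[0,1]^S$, all these points agree with $x$ on $S$. They therefore lie in $Q\cap M^T$, which proves (c). ∎

A matrix is *totally unimodular* if all its minors are $0$ or $\pm1$. The next theorem underlies the detection algorithm of [12]. Its proof uses only Lemma 2.

**Theorem 4** ([12, Theorem 3.2]). *Consider a rational polyhedron*
$$
P=\{(x,y,z)\in\mathbb R^S\times\mathbb R^T\times\mathbb R^U:\ Ax+By\le d,\ \ \ell\le y\le u,\ \ Dx+Ez\le f\},
$$
*where $A$ and $d$ are integral, the entries of $\ell$ and $u$ are integral or infinite, and $B$ is totally unimodular. Then $y$ is totally implied integer by $x$, that is, $P_I=P_{I\cup T}$ for every $I\supseteq S$.*

*Proof.* Let $(x,y,z)\in P\cap M^I$. Apply Lemma 2 to $B$ with $q=1$. It writes $y$ as a convex combination of integer vectors $y'$ with
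$$
By'\le\lceil By\rceil\le d-Ax,\qquad \ell\le\lfloor y\rfloor\le y'\le\lceil y\rceil\le u .
$$
Each $(x,y',z)$ lies in $P\cap M^{I\cup T}$, so $(x,y,z)\in P_{I\cup T}$. Thus $P_I\subseteq P_{I\cup T}$, and the reverse inclusion is trivial. ∎

## Appendix: the three elementary facts

**Vertices.** Suppose the inequalities tight at a point $x$ have rank less than $n$. Then they stay tight along some line through $x$. By boundedness, this line meets the polyhedron in a segment. At each endpoint a further inequality, nonconstant along the line, is tight, so the rank is larger there. Since $x$ is a convex combination of the endpoints, downward induction on the rank finishes the proof.

**Dickson's lemma.** If no finite subset works, we can choose an infinite sequence in $Z$ in which no term is coordinatewise at least an earlier term. Every infinite sequence of nonnegative integers has an infinite nondecreasing subsequence. Passing to such a subsequence in each of the $m$ coordinates in turn gives a contradiction.

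**Separation.** If $U$ is empty, any positive $y$ works. Otherwise, let $y$ be a shortest vector in the closed convex set $K=\mathbb R^m_{\ge0}-\operatorname{conv}U$. Since $0\notin K$, we have $y^\top k\ge\|y\|^2>0$ for all $k\in K$. Taking $k=-u$ gives $y^\top u<0$ for all $u\in U$. Taking $k=te_i-u$ with $t\to\infty$ gives $y_i\ge0$. Adding a sufficiently small positive number to each entry of $y$ preserves the finitely many strict inequalities.
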